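\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[A short proof of the reverse Sobolev inequalities]{A short proof of the reverse Sobolev inequalities on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two theorems of Frank, K\"onig and Tang on conformally invariant Sobolev inequalities of order $2s>n$ on the $n$-sphere. The main step is an averaging identity that links the range $0<s-\frac n2<1$ to the much easier range $1<s-\frac n2<2$. It yields the sharp constant and all optimizers without an existence theorem, rearrangement or the method of moving spheres.
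\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the sharp Sobolev inequality on $\Sph^n$ for operators whose order exceeds the dimension. For $s>0$ and real-valued $u\in H^s(\Sph^n)$, let
$$
a_{2s}[u] := \sum_{\ell=0}^\infty \alpha_{2s,n}(\ell) \int_{\Sph^n} (P_\ell u)^2\,d\omega \,,
\qquad
\alpha_{2s,n}(\ell) := \frac{\Gamma(\ell+\frac n2+s)}{\Gamma(\ell+\frac n2-s)} \,.
$$
Here $d\omega$ is surface measure, $P_\ell$ projects onto the spherical harmonics of degree $\ell$, and $1/\Gamma$ is zero at the poles of $\Gamma$. For $s<\frac n2$, the inequality of Lieb \cite{Li} and Beckner \cite{Be} bounds $a_{2s}[u]$ from below by a sharp multiple of the squared $L^{2n/(n-2s)}$ norm of $u$. For $s>\frac n2$ this exponent is negative and $a_{2s}$ is not positive definite. Functions in $H^s(\Sph^n)$ are then continuous, and one is led to the problem
\begin{equation}\label{eq:inf}
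I_{2s,n} := \inf_{0<u\in H^s(\Sph^n)} a_{2s}[u] \left( \int_{\Sph^n} u^{-\frac{2n}{2s-n}}\,d\omega \right)^{\frac{2s-n}{n}} ,
\end{equation}
where $u$ is positive at every point.

Integer values of $s$ were studied in \cite{ExHaLo,AiChWe,YaZh,HaYa} and, in all dimensions, by Hang \cite{Ha}. Frank, K\"onig and Tang \cite{FrKoTa} treated real $s$ and obtained the two theorems below, of which we give new proofs. We write $\N=\{1,2,\ldots\}$.

\begin{theorem}\label{main1}
Suppose that $n\geq1$ and $s-\frac n2\in(0,2)\cup\N$. If $u\in H^s(\Sph^n)$ is nonnegative and $u^{-\frac{2n}{2s-n}}$ is integrable, then
\begin{equation}\label{eq:main}
a_{2s}[u] \left( \int_{\Sph^n} u^{-\frac{2n}{2s-n}}\,d\omega \right)^{\frac{2s-n}{n}} \geq \frac{\Gamma(\frac n2+s)}{\Gamma(\frac n2-s)}\, |\Sph^n|^{\frac{2s}n} \,.
\end{equation}
When $s-\frac n2\notin\N$, the cases of equality are exactly the functions
$$
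u(\omega)=c\,(1-\zeta\cdot\omega)^{s-\frac n2}\,,\qquad c>0\,,\quad \zeta\in\R^{n+1}\,,\quad |\zeta|<1\,.
$$
When $s-\frac n2\in\N$, equality holds exactly if $P_\ell u=0$ for all $\ell>s-\frac n2$.
\end{theorem}

\begin{theorem}\label{main2}
Suppose that $n\geq1$ and $s-\frac n2\in(2,\infty)\setminus\N$. Then problem \eqref{eq:inf} has no minimizer. In dimensions $n\geq2$ one has $I_{2s,n}=-\infty$.
\end{theorem}

The proof of Theorem \ref{main1} in \cite{FrKoTa} constructs a minimizer by a compactness argument and identifies it through Li's classification theorem \cite{Li04}, which rests on moving spheres. Gong, Yang and Zhang \cite{GoYaZh} found a simpler route. For $1<s-\frac n2<2$ they showed that \eqref{eq:main} is immediate once $u$ satisfies a center of mass condition due to Hang \cite{Ha}. For $0<s-\frac n2<1$ they deduced \eqref{eq:main} by duality from the sharp reversed Hardy--Littlewood--Sobolev (HLS) inequality of Dou and Zhu \cite{DoZh}. In this second range the difficulty is thereby moved to \cite{DoZh}, where an optimizer is produced by rearrangement and compactness and then identified by moving spheres.

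We keep the two short arguments of \cite{GoYaZh} and remove the remaining difficulty. The case of the reversed HLS inequality that is needed is proved in Proposition \ref{dual} in less than a page. We apply the inequality, with its unknown best constant, to $(1+\epsilon\,\xi\cdot\omega)f(\omega)$ and average over $\xi\in\Sph^n$. The average involves the HLS form with $s$ replaced by $s+1$, which lies in the easy range. What results is a linear inequality for the best constant, and this inequality determines it.

For Theorem \ref{main2}, the proof in \cite{FrKoTa} uses Li's theorem again, together with a computation with Gegenbauer polynomials that splits into several cases. We perturb instead a single function whose energy vanishes by scaling, and we exclude minimizers by convexity.

The external facts we use are classical and are stated where they occur: the formulas of Funk--Hecke and Rodrigues, two formulas for M\"obius transformations, and Morrey's embedding.

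\medskip

\emph{Background.} Multiplying an optimizer by the coordinate functions and summing the second variations is the method by which Frank and Lieb \cite{FrLi1,FrLi2} proved sharp HLS inequalities, building on Hersch \cite{He} and Chang and Yang \cite{ChYa}; see also \cite{Ca,HaWa}. Our averaging is an adaptation of their idea, with two changes. First, they center $f^q$, where $q$ is the Lebesgue exponent, in order to remove a term from the second variation. In the reversed setting that term has a favorable sign, so we are free to center $f$ itself. Second, our error term does not depend on $f$, so no optimizer has to be constructed.

Further proofs of the reversed HLS inequality and related references can be found in \cite{NgNg}, and the stability of \eqref{eq:main} is studied in \cite{GoYaZh,Ko}. We do not discuss local minimizers, nor the question, raised in \cite{FrKoTa}, of whether $I_{2s,1}$ is finite in the range of Theorem \ref{main2}.


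\section{Preliminaries}

We use the abbreviations
$$
\sigma:=s-\frac n2\,,\qquad p:=\frac n\sigma=\frac{2n}{2s-n}\,,\qquad q:=\frac{n}{n+\sigma}\in(0,1)\,.
$$
Let $\mu$ be the uniform probability measure on $\Sph^n$ and put $\|f\|_r:=(\int|f|^r\,d\mu)^{1/r}$ for $r\neq0$. By Jensen's inequality, for positive continuous $f$ this quantity increases with $r$, and strictly so unless $f$ is constant. In this section we assume $\sigma\in(0,\infty)\setminus\N$.

\subsection{Eigenvalues}

For $\tau>0$ define
$$
K_\tau f(\omega):=\frac1{m_\tau}\int(1-\omega\cdot\omega')^\tau f(\omega')\,d\mu(\omega')\,,
\qquad
k_\tau[f]:=\int f\,K_\tau f\,d\mu\,,
$$
where the constant $m_\tau>0$ is such that $K_\tau1=1$. The following computation is standard; compare \cite{Be,FrLi2}. We write $(x)_\ell=x(x+1)\cdots(x+\ell-1)$ and $(x)_0=1$.

\begin{lemma}\label{eigen}
The operator $K_\tau$ multiplies spherical harmonics of degree $\ell$ by
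$$
\lambda_\ell(\tau):=\frac{(-\tau)_\ell}{(n+\tau)_\ell}\,.
$$
Moreover, $m_{\sigma+1}=(2-q)\,m_\sigma$.
\end{lemma}

\begin{proof}
By the formulas of Funk--Hecke and Rodrigues \cite{Mu}, a continuous kernel $F(\omega\cdot\omega')$ acts in degree $\ell$ as multiplication by
$$
c_n\,\frac{(-1)^\ell}{2^\ell(\frac n2)_\ell}\int_{-1}^1F(t)\,\frac{d^\ell}{dt^\ell}(1-t^2)^{\ell+\frac n2-1}\,dt\,,
$$
where $c_n>0$ depends only on $n$. For $F(t)=(1-t)^\tau$ we integrate by parts $\ell$ times. The boundary terms vanish, and we obtain
$$
c_n\,\frac{(-\tau)_\ell}{2^\ell(\frac n2)_\ell}\int_{-1}^1(1-t)^{\tau+\frac n2-1}(1+t)^{\ell+\frac n2-1}\,dt
=c_n\,2^{\tau+n-1}\,\frac{\Gamma(\frac n2)\,\Gamma(\tau+\frac n2)\,(-\tau)_\ell}{\Gamma(n+\tau+\ell)}\,.
$$
For $\ell=0$ this equals $m_\tau$. Taking quotients gives the formula for $\lambda_\ell(\tau)$, as well as $m_{\sigma+1}/m_\sigma=(n+2\sigma)/(n+\sigma)=2-q$.
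\end{proof}

We have $\lambda_0(\tau)=1$, and the signs of the other eigenvalues can be read off:
\begin{align}
\lambda_\ell(\tau)&<0\qquad\text{if}\ 0<\tau<1\ \text{and}\ \ell\geq1\,,\label{eq:sign1}\\
\lambda_\ell(\tau)&>0\qquad\text{if}\ 1<\tau<2\ \text{and}\ \ell\geq2\,.\label{eq:sign2}
\end{align}
Since $\alpha_{2s,n}(\ell)=\alpha_{2s,n}(0)/\lambda_\ell(\sigma)$, we can write
\begin{equation}\label{eq:Q}
a_{2s}[u]=\alpha_{2s,n}(0)\,|\Sph^n|\,Q[u]\,,
\qquad
Q[u]:=\sum_{\ell=0}^\infty\lambda_\ell(\sigma)^{-1}\|P_\ell u\|_2^2\,.
\end{equation}
By Stirling's formula, $|\lambda_\ell(\sigma)|^{-1}$ is comparable to $(1+\ell)^{2s}$. Hence $Q$ is continuous on $H^s$ and $K_\sigma$ maps $L^2$ into $H^s$. Denoting the associated symmetric bilinear forms by $Q[\cdot,\cdot]$ and $a_{2s}[\cdot,\cdot]$, we have for $u\in H^s$ and $f\in L^2$
\begin{equation}\label{eq:pairing}
Q[u,K_\sigma f]=\int uf\,d\mu\,,\qquad Q[K_\sigma f]=k_\sigma[f]\,.
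\end{equation}

\subsection{Conformal invariance}

Let $\Phi$ be a M\"obius transformation of $\Sph^n$ with Jacobian $J_\Phi>0$. We recall (see, e.g., \cite{Ah}) that
\begin{equation}\label{eq:moebius}
1-\Phi(\omega)\cdot\Phi(\omega')=J_\Phi(\omega)^{\frac1n}\,(1-\omega\cdot\omega')\,J_\Phi(\omega')^{\frac1n}
\end{equation}
and that the Jacobians of M\"obius transformations are precisely the functions $b_\zeta^{-n}$, where
$$
b_\zeta(\omega):=\frac{1-\zeta\cdot\omega}{\sqrt{1-|\zeta|^2}}\,,\qquad\zeta\in\R^{n+1}\,,\quad|\zeta|<1\,.
$$
The M\"obius group acts on functions in the two ways
$$
u_\Phi:=J_\Phi^{-\frac\sigma n}\,(u\circ\Phi)\,,\qquad f^\Phi:=J_\Phi^{1+\frac\sigma n}\,(f\circ\Phi)\,.
$$
A change of variables shows that $\|u_\Phi\|_{-p}=\|u\|_{-p}$, $\|f^\Phi\|_q=\|f\|_q$ and $\int u_\Phi f^\Phi\,d\mu=\int uf\,d\mu$. The next lemma is well known, and we include its proof as in \cite{FrKoTa}.

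\begin{lemma}\label{confinv}
For continuous $f$ and for $u\in H^s$,
$$
K_\sigma(f^\Phi)=(K_\sigma f)_\Phi\,,\qquad k_\sigma[f^\Phi]=k_\sigma[f]\,,\qquad Q[u_\Phi]=Q[u]\,.
$$
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:moebius} by a change of variables, and it implies the second. If $u$ is a finite sum of spherical harmonics, then $u=K_\sigma f$ with a smooth $f$, and \eqref{eq:pairing} gives $Q[u_\Phi]=k_\sigma[f^\Phi]=k_\sigma[f]=Q[u]$. Such $u$ are dense in $H^s$, and $u\mapsto u_\Phi$ is bounded on $H^s$ because $\Phi$ is a smooth diffeomorphism.
\end{proof}

\subsection{The center of mass}

We call a function $u$ \emph{centered} if $\int\omega\,u\,d\mu=0$, that is, if $P_1u=0$. The following normalization is the one from \cite{Ha,GoYaZh}. We obtain it by minimizing over a ball in $\R^{n+1}$.

\begin{lemma}\label{center}
If $u$ is positive and continuous, then $u_\Phi$ is centered for some $\Phi$. If $f$ is positive and continuous, then $f^\Phi$ is centered for some $\Phi$.
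\end{lemma}

\begin{proof}
Since $\int u_\Phi\,d\mu=\int u\,J_{\Phi^{-1}}^{1+\sigma/n}\,d\mu$, the numbers $\int u_\Phi\,d\mu$ are exactly the values of the smooth function
$$
M_u(\zeta):=\int u\,b_\zeta^{-n-\sigma}\,d\mu\,,\qquad|\zeta|<1\,.
$$
Let $\zeta=r\xi$ with $\xi\in\Sph^n$ and $0\leq r<1$. On the cap $|\omega-\xi|^2\leq1-r$, which has measure $\gtrsim(1-r)^{n/2}$, we have $b_\zeta\leq\frac32\sqrt{1-r}$. Thus $M_u(\zeta)\gtrsim(1-r)^{-\sigma/2}\min u$, which tends to infinity as $r\to1$. Consequently some $\Phi$ minimizes $\int u_\Phi\,d\mu$. Put $v:=u_\Phi$. As $v_\Psi=u_{\Phi\circ\Psi}$ for every $\Psi$, the function $M_v$ is minimal at $\zeta=0$, and so
$$
0=\nabla M_v(0)=(n+\sigma)\int\omega\,v\,d\mu\,.
$$
For the second assertion, choose $\Phi$ that centers the positive continuous function $K_\sigma f$. Then $\lambda_1(\sigma)P_1(f^\Phi)=P_1((K_\sigma f)_\Phi)=0$, and $\lambda_1(\sigma)\neq0$.
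\end{proof}


\section{Proof of Theorem \ref{main1}}

We first prove the dual inequality, which is the heart of the matter, and then pass to the theorem.

\subsection{The dual inequality}

\begin{proposition}\label{dual}
Let $0<\sigma<1$. Every positive continuous function $f$ on $\Sph^n$ satisfies
$$
k_\sigma[f]\geq\|f\|_q^2\,,
$$
and equality implies that $f$ is a multiple of $b_\zeta^{-n-\sigma}$ for some $|\zeta|<1$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the infimum of $k_\sigma[f]$ over all positive continuous $f$ with $\|f\|_q=1$. The kernel is nonnegative and $k_\sigma[1]=1$, so $0\leq\kappa\leq1$. By Lemmas \ref{confinv} and \ref{center}, the infimum does not change if we require in addition that $f$ be centered. Fix a centered $f$ with $\|f\|_q=1$.

\emph{Step 1.} Since $1<\sigma+1<2$ and $P_1f=0$, we infer from \eqref{eq:sign2} that
\begin{equation}\label{eq:easy}
k_{\sigma+1}[f]=\sum_{\ell\neq1}\lambda_\ell(\sigma+1)\,\|P_\ell f\|_2^2\geq\|P_0f\|_2^2=\|f\|_1^2\,.
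\end{equation}

\emph{Step 2.} Let $0<\epsilon<1$ and $\delta:=\epsilon^2/(n+1)$. For $\xi\in\Sph^n$ the function $f_\xi(\omega):=(1+\epsilon\,\xi\cdot\omega)f(\omega)$ is positive and continuous, so by the definition of $\kappa$,
\begin{equation}\label{eq:test}
k_\sigma[f_\xi]\geq\kappa\,\|f_\xi\|_q^2\,.
\end{equation}
We average both sides over $\xi$. For the left side, note that
$$
\int(1+\epsilon\,\xi\cdot\omega)(1+\epsilon\,\xi\cdot\omega')\,d\mu(\xi)=1+\delta\,\omega\cdot\omega'=(1+\delta)-\delta\,(1-\omega\cdot\omega')\,.
$$
Together with $m_{\sigma+1}=(2-q)m_\sigma$ this gives
\begin{equation}\label{eq:left}
\int k_\sigma[f_\xi]\,d\mu(\xi)=(1+\delta)\,k_\sigma[f]-(2-q)\,\delta\,k_{\sigma+1}[f]\,.
\end{equation}
For the right side, we use the convexity of $t\mapsto t^{2/q}$, rotation invariance of $\mu$ and $\|f\|_q=1$ to get
\begin{align}
\int\|f_\xi\|_q^2\,d\mu(\xi)
&\geq\left(\iint(1+\epsilon\,\xi\cdot\omega)^qf(\omega)^q\,d\mu(\xi)\,d\mu(\omega)\right)^{\frac2q}\notag\\
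&=\left(\int(1+\epsilon\,\xi_1)^q\,d\mu(\xi)\right)^{\frac2q}=1-(1-q)\,\delta+o(\delta)\label{eq:right}
\end{align}
as $\epsilon\to0$. The last equality is Taylor's formula, and the term $o(\delta)$ does not depend on $f$. Combining \eqref{eq:easy}--\eqref{eq:right}, we arrive at
\begin{equation}\label{eq:key}
(1+\delta)\,k_\sigma[f]\geq(2-q)\,\delta\,\|f\|_1^2+\kappa\,\big(1-(1-q)\,\delta+o(\delta)\big)\,.
\end{equation}

\emph{Step 3.} In \eqref{eq:key} we use $\|f\|_1\geq\|f\|_q=1$ and take the infimum over $f$ at fixed $\epsilon$. This yields
$$
(2-q)\,\delta\,\kappa\geq(2-q)\,\delta+o(\delta)\,.
$$
Dividing by $\delta$ and letting $\epsilon\to0$, we find $\kappa\geq1$. This is the claimed inequality.

If $k_\sigma[f]=1$, then \eqref{eq:key} with $\kappa=1$ reads $(2-q)\delta\geq(2-q)\delta\|f\|_1^2+o(\delta)$. Hence $\|f\|_1\leq1=\|f\|_q$, and $f$ is constant. Undoing the centering, we see that every optimizer is a multiple of $J_\Phi^{1+\sigma/n}=b_\zeta^{-n-\sigma}$ for some $\Phi$.
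\end{proof}

\subsection{Proof of Theorem \ref{main1}}

If $\sigma\in\N$, then $\alpha_{2s,n}(\ell)$ is zero for $\ell\leq\sigma$ and positive for $\ell>\sigma$, and the right side of \eqref{eq:main} vanishes. All assertions follow at once. So let $\sigma\in(0,1)\cup(1,2)$.

As observed in \cite{FrKoTa}, the assumptions force $u>0$. Indeed, by Morrey's embedding $u\in C^{0,\sigma}$ if $\sigma<1$ and $u\in C^{1,\sigma-1}$ if $\sigma>1$. A zero $\xi$ of $u$ would be a minimum point, so in both cases $u(\omega)\lesssim|\omega-\xi|^\sigma$. Then $u^{-p}\gtrsim|\omega-\xi|^{-n}$ would not be integrable.

By homogeneity we may assume $\|u\|_{-p}=1$. In view of \eqref{eq:Q}, the left side of \eqref{eq:main} is then $Q[u]$ times the right side. The sign of the right side is that of $\Gamma(-\sigma)$, so we must show that
$$
Q[u]\geq1\quad\text{if}\ 1<\sigma<2\,,\qquad\qquad Q[u]\leq1\quad\text{if}\ 0<\sigma<1\,.
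$$
By Lemma \ref{confinv}, equality holds for the functions $1_\Phi=b_\zeta^\sigma$. Their positive multiples are the functions listed in the theorem, and we must also show that there are no other cases of equality. The two arguments below follow \cite{GoYaZh}.

\subsubsection*{The case $1<\sigma<2$}
By Lemmas \ref{confinv} and \ref{center} we may assume that $u$ is centered. Then \eqref{eq:sign2} gives
$$
Q[u]\geq\|P_0u\|_2^2=\|u\|_1^2\geq\|u\|_{-p}^2=1\,.
$$
Equality forces $u=1$, so that the original function was of the form $1_\Phi$.

\subsubsection*{The case $0<\sigma<1$}
Let $f:=u^{-p-1}$. Since $(p+1)q=p$, we have $\|f\|_q=1$ and $\int uf\,d\mu=1$. Choose $c>0$ such that $u-cK_\sigma f$ has mean zero. Then $Q[u-cK_\sigma f]\leq0$ by \eqref{eq:sign1}. Expanding this with the help of \eqref{eq:pairing} and applying Proposition~\ref{dual}, we obtain
$$
Q[u]\leq2c-c^2\,k_\sigma[f]\leq2c-c^2\leq1\,.
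$$
Equality forces $k_\sigma[f]=1$. Then $f$ is a multiple of some $b_\zeta^{-n-\sigma}$, and $u=f^{-\sigma/(n+\sigma)}$ is a multiple of $b_\zeta^\sigma$. This proves Theorem \ref{main1}. \qed


\section{Proof of Theorem \ref{main2}}

Let $\sigma\in(2,\infty)\setminus\N$. We show first that $I_{2s,n}<0$, with $I_{2s,n}=-\infty$ if $n\geq2$, and then that a negative infimum cannot be attained.

\subsection{A trial function of negative energy}

As in \cite{FrKoTa}, we look for a nonnegative function of negative energy that vanishes to high order along a hypersurface. Let $j\geq2$ be the even integer with $j<\sigma<j+2$, and consider the nonnegative functions
$$
u(\omega):=\omega_1^j\,(1+\omega_{n+1})^{\sigma-j}\,,\qquad g_\pm(\omega):=(1\pm\omega_{n+1})^\sigma\,.
$$

These functions belong to $H^s$. Indeed, $u$ is smooth away from the south pole. Near that pole, in the coordinates $y=(\omega_1,\ldots,\omega_n)$, it is a smooth function times $y_1^j|y|^{2\sigma-2j}$, which is homogeneous of degree $2\sigma-j$. If we split the latter by a smooth dyadic partition of unity, then by scaling the piece at $|y|\sim2^{-i}$ has $H^s$ norm $O(2^{-i(2\sigma-j+\frac n2-s)})=O(2^{-i(\sigma-j)})$, and this is summable over $i\geq0$. The same argument with $j=0$ applies to $g_\pm$.

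For $t\in\R$ consider the M\"obius transformation
$$
\Phi(\omega):=\frac{(\omega_1,\ldots,\omega_n,\ \sinh t+\omega_{n+1}\cosh t)}{b(\omega)}\,,\qquad b(\omega):=\cosh t+\omega_{n+1}\sinh t\,,
$$
whose Jacobian is $b^{-n}$. From $\Phi_1=\omega_1/b$ and $1\pm\Phi_{n+1}=e^{\pm t}(1\pm\omega_{n+1})/b$ we get
$$
u_\Phi=e^{(\sigma-j)t}\,u\,,\qquad(g_\pm)_\Phi=e^{\pm\sigma t}\,g_\pm\,.
$$
By \eqref{eq:Q} and Lemma \ref{confinv}, the bilinear form $a_{2s}[\cdot,\cdot]$ is invariant under $\Phi$. Since none of the numbers $2(\sigma-j)$, $2\sigma-j$ and $-j$ is zero, it follows that
$$
a_{2s}[u]=a_{2s}[u,g_+]=a_{2s}[u,g_-]=0\,.
$$

By convexity $g_++g_-\geq2$. Hence the function $v:=g_++g_--\operatorname{sgn}\alpha_{2s,n}(0)$ is positive, and
$$
a_{2s}[u,v]=-|\alpha_{2s,n}(0)|\int_{\Sph^n}u\,d\omega<0\,.
$$
Let $\chi$ be smooth with $0\leq\chi\leq1$, equal to $0$ near the north pole and to $1$ near the south pole. At least one of the functions $\chi v$ and $(1-\chi)v$, which we call $\phi$, satisfies $a_{2s}[u,\phi]<0$. For small $\epsilon>0$ the function $w:=u+\epsilon\phi\geq0$ therefore has
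$$
a_{2s}[w]=2\epsilon\,a_{2s}[u,\phi]+\epsilon^2a_{2s}[\phi]<0\,.
$$
Near one of the two poles we have $w=u\lesssim\omega_1^j$. If $n\geq2$, then $jp\geq2j/\sigma>1$, because $\sigma<j+2\leq2j$, and so $\int w^{-p}\,d\omega=\infty$.

We now insert $w+\eta$ into \eqref{eq:inf} and let the constant $\eta$ decrease to $0$. Then $a_{2s}[w+\eta]\to a_{2s}[w]<0$, while $\int(w+\eta)^{-p}\,d\omega$ increases to $\int w^{-p}\,d\omega\in(0,\infty]$. Thus $I_{2s,n}<0$ for all $n\geq1$, and $I_{2s,n}=-\infty$ for $n\geq2$.

\subsection{Nonexistence of a minimizer}

Suppose that some $0<u\in H^s$ attains the infimum \eqref{eq:inf}. Then $a_{2s}[u]<0$ by the previous subsection. Let $\ell:=\lfloor\sigma\rfloor\geq2$. Since $-1<\ell-\sigma<0$, we have
$$
\alpha_{2s,n}(\ell)=\frac{\Gamma(\ell+n+\sigma)}{\Gamma(\ell-\sigma)}<0\,.
$$
The spherical harmonics of degree $\ell$ form a space of dimension at least two. It therefore contains some $Y\neq0$ with $\int uY\,d\omega=0$, and we may scale $Y$ so that $|Y|<u$. For both signs, $u\pm Y$ is positive and
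$$
a_{2s}[u\pm Y]=a_{2s}[u]+a_{2s}[Y]<a_{2s}[u]<0\,.
$$
Since $t\mapsto t^{-p}$ is convex, $\int(u\pm Y)^{-p}\,d\omega\geq\int u^{-p}\,d\omega$ for at least one sign. For that sign, $u\pm Y$ gives a strictly smaller value in \eqref{eq:inf} than $u$ does. This contradiction proves Theorem \ref{main2}. \qed


\end{document}
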